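\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\ol}{\overline}
\newcommand{\sect}[1]{\bigskip\bigskip\centerline{\bf #1}\nopagebreak\bigskip}

\begin{document}

\centerline{\bf NOETHER'S INVERSE SECOND THEOREM}
\centerline{\bf FROM A SINGLE IDENTITY}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small \centerline{\bf Abstract}
\bigskip

A reducible Lagrangian system of even and odd variables on an
arbitrary manifold is considered. By a theorem of Giachetta,
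Mangiarotti and Sardanashvily, its Koszul--Tate complex determines
a cochain sequence whose ascent operator consists of gauge and
higher-stage gauge supersymmetries. We give a short,
self-contained proof. Two derivations, applied to the relation that
defines the ascent operator, yield one identity. Its
antifield-free part gives gauge invariance, and its part linear in
antifields gives the conditions of all higher stages at once. The
proof is global, but uses only the Leibniz rule and a partition of
unity. No cohomology of the variational bicomplex is needed.}

\sect{Introduction}

Noether's second theorem \cite{noether} relates gauge symmetries to
differential identities among the Euler--Lagrange equations. In a
reducible system these identities obey further identities, and
under a regularity condition the whole hierarchy is encoded in a
Koszul--Tate complex \cite{kt,fisch}. Giachetta, Mangiarotti and
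Sardanashvily showed that this complex yields gauge
supersymmetries of every stage (\cite{gms}, Theorem 3). This is the
theorem proved here. As in its original statement, the complex is
given.

The proof in \cite{gms}, which is retained in the later accounts
\cite{ktbrst,sard12,sard14}, has two layers. The first is a global
first variational formula. It is deduced from the cohomology of the
graded variational bicomplex, whose computation involves homotopy
operators, fine sheaves on the infinite jet manifold, the abstract
de Rham theorem and a reduction to forms of bounded jet order. In
the second layer this formula is applied to an extended Lagrangian,
and the equality of each stage is integrated by parts again and
varied with respect to an antifield. An earlier version
\cite{jpa,brst} is phrased in terms of differential operators. It
rests on the composition law for their adjoints and on the same
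first variational formula.

We replace the first layer by one elementary fact: a density which
is linear in some variables can be integrated by parts globally,
with a unique result (Lemma \ref{parts} in Section 1, proved in
Section 5). This is a form of the classical Green formula; see
\cite{barn,olver} for the local calculus and \cite{ffr} for a
global version by means of connections. It suffices because the
gauge variation of a Lagrangian is linear in ghosts. That such
linearity turns local invariance into global invariance was noticed
in \cite{brst}, where it is derived from the cohomology theorem.

Section 2 recalls the Koszul--Tate differential. In Section 3, the
second layer is replaced by the two-line computation
(\ref{one})--(\ref{two}), which treats all stages together and
involves no signs or derivative indices (Theorem \ref{main}). The
density $S$ from which it starts is taken from \cite{gms}. It is
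the part of the Batalin--Vilkovisky action linear in ghosts, and
the resulting identity is a form of the corresponding part of the
master equation \cite{bv,fisch}. A related passage from the
Koszul--Tate complex to adjoint operators, for systems reducible
off the shell, is found in \cite{verb}. Our contribution is the
short derivation. The same computation also gives the completeness
of the resulting supersymmetries in the sense of \cite{notion}
(Corollary \ref{complete}).

Section 4 illustrates the argument with a model of BF type which is
reducible only on the shell.

\sect{1. Preliminary. Graded densities}

Let $Y\to X$ be a fiber bundle and $F\to X$ a vector bundle over an
$n$-dimensional manifold $X$. All manifolds are smooth, Hausdorff
and second-countable. The fields $s^A$ are the even fiber
coordinates of $Y$ and the odd fiber coordinates of $F$. Their jets
$s^A_\La$ are labelled by symmetric multi-indices, and $[\,\cdot\,]$
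denotes Grassmann parity. The ring $\cS^0_\infty[F;Y]$ consists of
graded functions of finite jet order. Summation over repeated
indices and multi-indices is understood.

We shall adjoin {\it linear variables} to this ring. These are
fiber coordinates of graded vector bundles over $X$ or $Y$, and
functions are polynomial in them and their jets. Horizontal forms
are exterior forms in the $dx^\lambda$ with such functions as
coefficients, of bounded jet order and polynomial degree. A density
is a horizontal $n$-form $f\om$, where
$\om=dx^1\wedge\cdots\wedge dx^n$. We denote the total derivatives
by $d_\lambda$, their compositions by $d_\La$, and put
$d_H=dx^\lambda\wedge d_\lambda$. For densities, we write
\[
\Phi\simeq\Phi' \quad\mbox{if}\quad \Phi-\Phi'=d_H\sigma
\quad\mbox{for a global horizontal form } \sigma .
\]

The derivations $\upsilon$ considered below are vertical and
contact: they annihilate the $x^\lambda$ and commute with the
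$d_\lambda$. Hence they are determined by their values on
undifferentiated variables. The Lie derivative along $\upsilon$ acts
on the coefficients of a horizontal form, and is again denoted by
$\upsilon$. It commutes with $d_H$, and so preserves the relation
$\simeq$. Left and right derivations obey, respectively,
\[
\upsilon(fg)=\upsilon(f)g+(-1)^{[\upsilon][f]}f\upsilon(g),\qquad
\upsilon(fg)=f\upsilon(g)+(-1)^{[\upsilon][g]}\upsilon(f)g .
\]

A Lagrangian is an even density $L=\cL\om$ in the fields. Its
variational derivatives are
$\cE_A=(-1)^{|\La|}d_\La(\partial\cL/\partial s^A_\La)$. A left
derivation $\upsilon=\upsilon^A\partial/\partial s^A$ is a
variational supersymmetry of $L$ if $\upsilon(L)\simeq0$. The
Leibniz rule for total derivatives gives, {\it over each chart},
\begin{equation}\label{local}
\upsilon(L)=d_\La(\upsilon^A)\frac{\partial\cL}{\partial s^A_\La}\,\om
=\upsilon^A\cE_A\om+d_H\sigma .
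\end{equation}
We shall not need a global $\sigma$ in this formula.

\begin{lemma}\label{parts}
Let $z_a$ be a family of linear variables, and let
$\Phi=\Phi^{a,\La}z_{\La a}\om$ be a density whose coefficients
$\Phi^{a,\La}$ do not depend on this family. Then
\begin{equation}\label{red}
\Phi^\flat=(-1)^{|\La|}d_\La(\Phi^{a,\La})\,z_a\om
\end{equation}
is a globally defined density, and $\Phi\simeq\Phi^\flat$. If $\Phi$
is $d_H$-exact over each chart, then $\Phi^\flat=0$, and hence
$\Phi\simeq0$.
\end{lemma}

The proof is given in Section 5.

\sect{2. The Koszul--Tate differential}

The Koszul--Tate complex of an $N$-stage reducible system is built
from linear variables called antifields \cite{gms}. The antifields
$\ol s_A$ transform as the $\cE_A$, have parity $[A]+1$ and carry
antifield number 1. For $0\le k\le N$, the antifields $\ol c_{r_k}$
belong to a graded vector bundle over $X$ and carry antifield number
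$k+2$. We put $r_{-1}=A$ and $\ol c_A=\ol s_A$. The index $r$ runs
over all of $r_0,\ldots,r_N$, and the index $a$ over all of
$r_{-1},r_0,\ldots,r_N$.

By the {\it degree} we mean the polynomial degree in antifields and
their jets, as opposed to the antifield number. The part of $\Phi$
of degree $p$ is denoted by $\Phi_{[p]}$. Since $d_H$ preserves the
degree, $\Phi\simeq0$ implies $\Phi_{[p]}\simeq0$.

The Koszul--Tate differential is an odd right derivation $\delta_N$
of antifield number $-1$ which annihilates the fields and satisfies
\begin{equation}\label{kt}
\delta_N\ol s_A=\cE_A,\qquad
\delta_N\ol c_{r_k}=\Delta_{r_k}
=\Delta_{r_k}^{r_{k-1},\La}\,\ol c_{\La r_{k-1}}+h_{r_k},\qquad
\delta_N^2=0 .
\end{equation}
Here the $\Delta_{r_k}^{r_{k-1},\La}$ are local functions of the
fields and their jets, and all terms of $h_{r_k}$ have degree at
least 2. The equalities $\delta_N\Delta_{r_k}=0$ express the Noether
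identities of stage $k$. The Koszul--Tate complex consists of
densities in fields and antifields with the boundary operator
$\delta_N$, and it is exact in antifield numbers $1,\ldots,N+2$.
Exactness will be used only in Corollary \ref{complete}.

Let $\ol\delta$ be the odd right derivation which sends $\ol s_A$ to
$\cE_A$ and annihilates all other variables. An expression
{\it vanishes on the shell} if it is $\ol\delta$-exact. By
(\ref{kt}), $\ol\delta$ lowers the degree by one, whereas
$\delta_N-\ol\delta$ does not lower it.

\sect{3. Noether's inverse second theorem}

For $0\le k\le N$, let the ghosts $c^{r_k}$ be linear variables
density-dual to the $\ol c_{r_k}$ and of opposite parity, with ghost
number $k+1$. Thus $c^r\ol c_r\om$ is a global odd density. We set
$\delta_Nc^r=0$ and write $c^A=s^A$. Let $\cP^0_\infty\{N\}$ be the
ring of functions of fields and ghosts, graded by ghost number. By
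duality, local functions $\upsilon^a$ of fields and ghosts define a
global derivation $\upsilon^a\partial/\partial c^a$ of this ring
exactly when they define a global density $\upsilon^a\ol c_a\om$.

The following are the notions used in \cite{gms}.

\begin{definition}\label{gauge}
For $0\le k\le N$, let
$u_{(k)}=u^{r_{k-1}}\partial/\partial c^{r_{k-1}}$ be left
derivations, where $u^{r_{k-1}}$ is linear in the $c^{r_k}_\La$ with
coefficients depending on the fields and their jets. Then
$u=u_{(0)}$ is a gauge supersymmetry of $L$ if $u(L)\simeq0$. For
$k\ge1$, $u_{(k)}$ is a $k$-stage gauge supersymmetry if
\begin{equation}\label{stage}
u_{(k)}(u^{r_{k-2}})=
d_\La(u^{r_{k-1}})\frac{\partial u^{r_{k-2}}}{\partial c^{r_{k-1}}_\La}
=\ol\delta(\alpha^{r_{k-2}})
\end{equation}
for some $\alpha^{r_{k-2}}$.
\end{definition}

\begin{theorem}\label{main}
Given a differential (\ref{kt}), the formulas
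\begin{equation}\label{u}
u_{(k)}=u^{r_{k-1}}\frac{\partial}{\partial c^{r_{k-1}}},\qquad
u^{r_{k-1}}=(-1)^{|\La|}d_\La\bigl(c^{r_k}\Delta_{r_k}^{r_{k-1},\La}\bigr),
\qquad 0\le k\le N,
\end{equation}
define global odd derivations of ghost number 1. Their sum $u_e$ is
therefore the ascent operator of a cochain sequence
\[
0\to\cS^0_\infty[F;Y]\xrightarrow{u_e}\cP^0_\infty\{N\}_1
\xrightarrow{u_e}\cP^0_\infty\{N\}_2\xrightarrow{u_e}\cdots .
\]
The derivation $u=u_{(0)}$ is a gauge supersymmetry of $L$, and
$u_{(k)}$ is a $k$-stage gauge supersymmetry for $1\le k\le N$.
\end{theorem}

\begin{proof}
Consider the even density $S=\delta_N(c^r\ol c_r\om)=c^r\Delta_r\om$.
Lemma \ref{parts}, applied to $S_{[1]}$ with the antifields as $z$,
gives
\begin{equation}\label{S}
S\simeq u^a\ol c_a\om+H ,
\end{equation}
where the $u^a$ are the coefficients (\ref{u}), $u^{r_N}=0$, and
$H=c^rh_r\om$ has only terms of degree at least 2. Since
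$u^a\ol c_a\om$ is global and even, the $u_{(k)}$ are global and
odd. By (\ref{u}), each raises the ghost number by one.

Put $v=u^r\partial/\partial c^r=u_{(1)}+\cdots+u_{(N)}$. This
derivation acts only on ghosts, preserves the degree, and satisfies
$vS=u^r\Delta_r\om$. Also $\delta_NS=0$. Applying $\delta_N$ and $v$
to (\ref{S}), we get, respectively,
\begin{align}
0&\simeq u^A\cE_A\om+u^r\Delta_r\om+\delta_NH, \label{one}\\
u^r\Delta_r\om&\simeq v(u^a)\,\ol c_a\om+vH . \label{two}
\end{align}
No signs occur, because the right derivation $\delta_N$ acts on the
right factor of $u^a\ol c_a$, and the left derivation $v$ on the
left one. Hence
\begin{equation}\label{key}
u^A\cE_A\om+v(u^a)\,\ol c_a\om+\delta_NH+vH\simeq0 .
\end{equation}
It remains to read this identity in degrees 0 and 1. Up to terms of
degree at least 2, we have $\delta_NH+vH=\ol\delta H_{[2]}$.

In degree 0, it says that $u^A\cE_A\om\simeq0$. By (\ref{local}), the
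density $u(L)$ is then $d_H$-exact over each chart. It is linear in
ghosts, so Lemma \ref{parts}, with the ghosts as $z$, gives
$u(L)\simeq0$.

In degree 1, it says that
$v(u^a)\ol c_a\om\simeq-\ol\delta H_{[2]}$. Since $\ol\delta$
replaces a factor $\ol s_{\Xi A}$ by $d_\Xi\cE_A$, over a chart we
have
$\ol\delta H_{[2]}=M^{a\La,A\Xi}\,d_\Xi\cE_A\,\ol c_{\La a}\om$,
where the $M^{a\La,A\Xi}$ are signed sums of coefficients of
$H_{[2]}$. Lemma \ref{parts} now gives
\begin{equation}\label{alpha}
v(u^a)=\ol\delta(\alpha^a),\qquad
\alpha^a=-(-1)^{|\La|}d_\La\bigl(M^{a\La,A\Xi}\,\ol s_{\Xi A}\bigr).
\end{equation}
The local tuples $(\alpha^a)$ have uniformly bounded jet order, and
$\ol\delta$ is linear over functions on $Y$, so a partition of unity
on $Y$ combines them into a global one. Finally, $u^{r_{k-2}}$
contains no ghosts other than $c^{r_{k-1}}$. Thus
$v(u^{r_{k-2}})=u_{(k)}(u^{r_{k-2}})$, and (\ref{alpha}) is the
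condition (\ref{stage}) for every $k=1,\ldots,N$.
\end{proof}

\begin{remark}
Expanding (\ref{u}) by the Leibniz rule gives the expressions
$c^{r_k}_\La\eta(\Delta^{r_{k-1}}_{r_k})^\La$ of \cite{gms}, by the
definition of $\eta$. So $u_e$ is the same ascent operator as there.
Likewise, (\ref{alpha}) reproduces the expressions for
$\alpha^{r_{k-2}}$ in \cite{gms}, up to the signs caused by
reordering graded factors. As in \cite{gms}, a cochain sequence is
not required to satisfy $u_e^2=0$.
\end{remark}

The theorem of \cite{gms} is now proved. We add that exactness of
the Koszul--Tate complex makes the supersymmetries (\ref{u})
complete (cf.\ \cite{notion}). Let $\xi^p$ be parameters, i.e.,
linear variables belonging to one more graded vector bundle over
$X$. We say that $\phi^{r_{k-1}}\partial/\partial c^{r_{k-1}}$
{\it factors through} $u_{(k)}$ if, up to terms vanishing on the
shell, $\phi^{r_{k-1}}$ is obtained from $u^{r_{k-1}}$ (\ref{u}) by
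a substitution $c^{r_k}=\psi^{r_k}$ linear in the $\xi^p_\La$.

\begin{corollary}\label{complete}
Let the Koszul--Tate complex be exact.

(i) Let $\Phi=\xi^p\Phi_p\om$ be any family of Noether identities of
stage $k$, $0\le k\le N$; that is, the $\Phi_p$ are
$\delta_N$-closed functions of fields and antifields, of antifield
number $k+1$. Write
$\Phi_{[1]}\simeq\phi^{r_{k-1}}\ol c_{r_{k-1}}\om$ by Lemma
\ref{parts}. Then $\phi^{r_{k-1}}\partial/\partial c^{r_{k-1}}$
factors through $u_{(k)}$.

(ii) Every variational supersymmetry $\phi^A\partial/\partial s^A$ of
$L$ which is linear in the $\xi^p_\La$, with coefficients depending
on the fields and their jets, factors through $u$.
\end{corollary}

\begin{proof}
(i) The sections of a vector bundle over $X$ form a finitely
generated projective $C^\infty(X)$-module (the Serre--Swan theorem
\cite{nest}). Tensoring with it preserves exactness, so
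$\Phi=\delta_N\Psi$ for some $\Psi=\xi^p\Psi_p\om$ of antifield
number $k+2$. As in (\ref{S}), write
$\Psi\simeq\psi^{r_k}\ol c_{r_k}\om+H'$, and put
$w=\psi^{r_k}\partial/\partial c^{r_k}$. Then
\[
\Phi\simeq wS+\delta_NH'\simeq w(u^a)\,\ol c_a\om+wH+\delta_NH' .
\]
As in (\ref{alpha}), the part of degree 1 shows that
$\phi^{r_{k-1}}-w(u^{r_{k-1}})$ vanishes on the shell. By linearity
in ghosts, $w(u^{r_{k-1}})$ is the result of the substitution
$c^{r_k}=\psi^{r_k}$.

(ii) Lemma \ref{parts} with $z=\xi$ gives
$\phi^A\ol s_A\om\simeq\Phi=\xi^p\Phi_p\om$. By (\ref{local}), the
density $\delta_N\Phi\simeq\phi^A\cE_A\om$ is $d_H$-exact over each
chart. It contains no derivatives of $\xi$, so
$\delta_N\Phi=(\delta_N\Phi)^\flat=0$. Now apply (i) with $k=0$.
\end{proof}

\sect{4. Example}

The term $H$ in (\ref{S}) is nonzero in the Freedman--Townsend model
\cite{ft}. Let $X$ be an oriented pseudo-Riemannian four-manifold,
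and $\mathfrak g$ a non-Abelian Lie algebra with an invariant
nondegenerate symmetric form $\langle\,,\rangle$. The fields are an
even $\mathfrak g$-valued one-form $\cA$ and an even
$\mathfrak g$-valued two-form $B$. With exterior products
understood, put
\[
L=\langle B,\cF\rangle+\tfrac12\langle\cA,*\cA\rangle,\qquad
\cF=d_H\cA+\tfrac12[\cA,\cA],\qquad D=d_H+[\cA,\,\cdot\,].
\]
The antifield of $\cA$ will not enter $S$. The antifield of $B$ is
an odd two-form $\ol B$. Take further an even three-form $\ol c_0$
and an odd four-form $\ol c_1$, both $\mathfrak g$-valued, and set
\[
\delta_1\ol B=\cF,\qquad \delta_1\ol c_0=D\ol B,\qquad
\delta_1\ol c_1=D\ol c_0+\tfrac12[\ol B,\ol B].
\]
The equalities $D\cF=0$, $D^2\ol B=[\cF,\ol B]$ and
$\delta_1[\ol B,\ol B]=-2[\cF,\ol B]$ show that $\delta_1^2=0$, which
is all that Theorem \ref{main} requires. The ghosts are an odd
one-form $c_0$ and an even function $c_1$, and (\ref{S}) reads
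\[
S=\langle c_0,D\ol B\rangle+\langle c_1,D\ol c_0\rangle+H
\simeq\langle Dc_0,\ol B\rangle-\langle Dc_1,\ol c_0\rangle+H,
\]
where $H=\frac12\langle c_1,[\ol B,\ol B]\rangle$. Thus $u(\cA)=0$,
$u(B)=Dc_0$ and $u_{(1)}(c_0)=-Dc_1$. In agreement with the theorem,
\[
u(L)=d_H\langle c_0,\cF\rangle,\qquad
u_{(1)}(u(B))=[c_1,\cF]=\ol\delta\,[c_1,\ol B].
\]

\sect{5. Appendix}

\begin{proof}[Proof of Lemma \ref{parts}]
Over a fixed chart, the operation $\flat$ given by (\ref{red}) leaves
densities without derivatives of $z$ unchanged. For $f$ independent
of $z$, it annihilates
\[
d_\lambda(fz_{\La a})\,\om=
(d_\lambda f\,z_{\La a}+f\,z_{\lambda+\La,a})\,\om ,
\]
since the contributions of the two terms cancel. As $d_H$ preserves
the polynomial degree in $z$, any $d_H$-exact density linear in $z$
is a sum of such expressions. So $\flat$ annihilates it.

Now let $\{\rho_i\}$ be a locally finite partition of unity on $Y$,
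each $\rho_i$ being supported in a bundle chart. In that chart, move
the derivatives off $z$ one at a time by the Leibniz rule. This
gives $\rho_i\Phi=\Phi_i+d_H\sigma_i$, where $\Phi_i$ contains no
derivatives of $z$, a property independent of the chart. Each term
of $\Phi_i$ and $\sigma_i$ contains $\rho_i$ or one of its total
derivatives, so these forms extend by zero. Their jet order is at
most twice that of $\Phi$, and their polynomial degree in linear
variables is at most that of $\Phi$. Hence $\Phi'=\sum\Phi_i$ and
$\sigma=\sum\sigma_i$ are global horizontal forms, and
$\Phi=\Phi'+d_H\sigma$. Applying $\flat$ to this equality in any
chart, we find $\Phi^\flat=\Phi'$ there.
\end{proof}

\end{document}
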